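\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dx}[1]{\,\mathrm{d}#1}
\let\ge\geqslant
\let\le\leqslant

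\begin{document}

\title{Sharp Unique Continuation for Semilinear Elliptic Equations\\ with Non-Lipschitz Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which non-Lipschitz nonlinearities the equation $-\Delta u=f(u)$ retains the unique continuation property when $u$ may change sign. For every $f$ given by a logarithmico-exponential formula on each side of the origin, we prove that the property holds if and only if it holds for the ordinary differential equation $U''+f(U)=0$. Thus V\'azquez's threshold for the strong maximum principle also governs sign-changing solutions.

The proof rests on a modified Weiss-type monotonicity formula. Following an idea of Du and Yang from the theory of water waves, we let the homogeneity depend on the radius, so that a one-sided bound on the defect $2F(z)-zf(z)$, where $F'=f$, replaces any bound on $f(z)/z$.

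For $f(z)=\lambda z|\log|z||^p$ we obtain strong unique continuation exactly when $\lambda\ge0$ or $p\le2$. In that range, which includes the logarithmic Schr\"odinger equation, nodal sets have locally finite $(n-1)$-dimensional measure and singular sets are countably $(n-2)$-rectifiable.
\end{abstract}

\noindent\textit{Mathematics Subject Classification 2020:} 35B60 (35J61, 35B05).

\tableofcontents

\section{Introduction and main results}

This paper concerns the zeros of solutions to the semilinear elliptic equation
\begin{equation}\label{eq.main}
    -\Delta u=f(u)\qquad\text{in }\Omega.
\end{equation}
The set $\Omega\subset\R^n$, $n\ge2$, is open and connected, $f$ is locally bounded with $f(0)=0$, and $u$ is allowed to change sign. We write $F$ for the primitive of $f$ with $F(0)=0$.

Equation \eqref{eq.main} has the \emph{unique continuation property} if every solution that vanishes on a nonempty open set vanishes identically. It has the \emph{strong} unique continuation property if vanishing to infinite order at one point is already enough. When $|f(z)|\le C|z|$, the quotient $f(u)/u$ is a bounded potential, and both properties go back to Carleman \cite{Car39} and Aronszajn \cite{Aro57}.

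When $f(z)/z$ is unbounded, the answer depends on the sign of $f$. For absorption terms and nonnegative solutions the exact threshold is known.

\begin{theorem}[cf.\ V\'azquez \cite{Vaz84}]\label{thm.V}
Let $f$ be continuous and nonincreasing, with $f(0)=0$ and $f(z)<0$ for $z>0$. Every nonnegative solution of \eqref{eq.main} that has a zero vanishes identically if and only if
\begin{equation}\label{eq.V}
    \int_0^1\frac{\dx z}{\sqrt{-F(z)}}=\infty.
\end{equation}
\end{theorem}

For $f(z)=-z|\log|z||^p$, condition \eqref{eq.V} means $p\le2$. The proof uses barriers and does not apply to solutions that change sign. Such solutions were treated by Soave and Weth when $f$ is a source of power type.

\begin{theorem}[cf.\ Soave and Weth \cite{SW18}]\label{thm.SW}
Let $f$ be continuous, and suppose that for some $q<2$ and all small $z\ne0$,
\begin{equation}\label{eq.SW}
    0<zf(z)\le qF(z).
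\end{equation}
Then \eqref{eq.main} has the unique continuation property.
\end{theorem}

Strong versions are due to R\"uland \cite{Rul18} and to Soave and Terracini \cite{ST18}. Condition \eqref{eq.SW} forces $F(z)\ge c|z|^q$ near the origin. It therefore excludes every absorption term, and every source that differs from a linear one by logarithmic factors. The following question remains.

\begin{quote}
\itshape Which non-Lipschitz nonlinearities have the unique continuation property? In particular, is \eqref{eq.V} still the threshold for solutions that change sign?
\end{quote}

It is instructive to see why linear theory does not decide this. A Carleman estimate with parameter $\tau$ absorbs potentials of size $\tau^{3/2}$, and it is applied where $|\log|u||$ is of order $\tau$. Treating $|\log|u||^p$ as a potential therefore reaches $p=3/2$, and Example \ref{ex.32} shows that for systems such an argument can go no further. To reach $p=2$ one has to use that the potential is a function of $u$.

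We do so by means of an idea of Du and Yang \cite{DY26}, who studied degenerate stagnation points of rotational water waves. They observed that a Weiss-type formula tolerates the nonlinearity $z\log z$ because the combination $2F(z)-zf(z)$ is smaller than $zf(z)$ by a logarithm. They then absorbed this defect by adding a boundary correction to the Weiss functional. Our aim is to answer the question above by letting that correction be as large as the rate of decay of the solution.

\subsection{Main results}

The method applies to gradient systems and allows a rough perturbation. We therefore consider
\begin{equation}\label{eq.sys}
    -\Delta u=f(u)+g\qquad\text{in }\Omega,\qquad u:\Omega\to\R^N,\quad N\ge1.
\end{equation}
Here $F:\R^N\to\R$ is locally Lipschitz and of class $C^1$ away from the origin, $F(0)=0$, $f=\nabla F$ in $\R^N\setminus\{0\}$, and $f(0)=0$. Put
\[
    \ell=\ell(z):=\log\frac1{|z|},\qquad \cD(z):=2F(z)-z\cdot f(z).
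\]
A \emph{gauge} is a nondecreasing function $\kappa\in C^1([1,\infty))$ such that
\begin{equation}\label{eq.gauge}
    \kappa\ge1,\qquad \lim_{\ell\to\infty}\frac{\ell\kappa'(\ell)}{\kappa(\ell)}=0,\qquad \int_1^\infty\frac{\dx\ell}{\ell\kappa(\ell)}=\infty.
\end{equation}
The first two examples are $\kappa\equiv1$ and $\kappa(\ell)=1+\log\ell$.

\begin{assumption}\label{ass.A}
There are a gauge $\kappa$ and constants $\alpha,C_0>0$ and $z_0\in(0,1/e]$ such that
\begin{equation}\label{eq.A1}
    \cD(z)\ge\frac{\alpha}{\ell}F^+(z)-C_0|z|^2\ell\,\kappa(\ell)^2\qquad\text{for }0<|z|<z_0,
\end{equation}
and
\begin{equation}\label{eq.A2}
    |g|\le C_0|u|\,\ell(u)^{3/2}\kappa(\ell(u))^2\qquad\text{a.e.\ in }\{|u|<z_0\}.
\end{equation}
The right-hand side of \eqref{eq.A2} is read as $0$ where $u=0$.
\end{assumption}

For strong unique continuation we need one more condition.

\begin{assumption}\label{ass.B}
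Assumption \ref{ass.A} holds, and there are $P\in(2,\alpha+2)$ and $c_0>0$ such that each $z$ with $0<|z|<z_0$ satisfies at least one of the inequalities
\begin{equation}\label{eq.B}
    F(z)\le C_0|z|^2\ell^P,\qquad\qquad \cD(z)\ge c_0F(z).
\end{equation}
\end{assumption}

\begin{remark}
The conditions on $F$ are one-sided, and they require neither monotonicity nor symmetry. Assumption \ref{ass.B} holds if $|f(z)|\le C|z|$, and also under \eqref{eq.SW}. The term $g$ includes bounded potentials.
\end{remark}

\begin{example}\label{ex.model}
Let $N=1$ and $f(z)=\lambda z\ell^p$ near the origin, with $p>0$. Integration by parts gives
\[
    F(z)=\tfrac\lambda2z^2\bigl(\ell^p+O(\ell^{p-1})\bigr),\qquad
    \cD(z)=\tfrac\lambda2z^2\bigl(p\ell^{p-1}+O(\ell^{p-2})\bigr).
\]
If $p\le2$, Assumption \ref{ass.B} holds for either sign of $\lambda$, with $\kappa\equiv1$, $\alpha=1$ and $P=5/2$. This includes the nonlinearity $z\log z^2$ of the logarithmic Schr\"odinger equation. If $p>2$ and $\lambda>0$, it holds with $\alpha=p-1$ and $P=p$. If $p>2$ and $\lambda<0$, condition \eqref{eq.V} fails, and so does unique continuation.
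\end{example}

\begin{example}
Assumption \ref{ass.B} also covers the borderline absorption $f(z)=-z\ell^2(\log\ell)^2$, with $\kappa=1+\log\ell$. The two sides of the origin may be of different types, as in $f(z)=\sqrt z$ for $z>0$ and $f(z)=-z\ell^2$ for $z<0$.
\end{example}

Our first result is the unique continuation theorem.

\begin{mainthm}\label{thm.I}
Let $u$ be a solution of \eqref{eq.sys} (cf.\ Definition \ref{def.sol}).
\begin{enumerate}[label=\textup{(\roman*)}]
    \item Under Assumption \ref{ass.A}, if $u$ vanishes on a nonempty open set, then $u\equiv0$.
    \item Under Assumption \ref{ass.B}, if $u$ vanishes to infinite order at a point, then $u\equiv0$.
\end{enumerate}
\end{mainthm}

A function is \emph{logarithmico-exponential} if it is built from the variable and real constants by finitely many algebraic operations, exponentials and logarithms \cite{Har10}. For this class our question has a complete answer.

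\begin{mainthm}\label{thm.II}
Let $N=1$, and let $z\mapsto f(z)$ and $z\mapsto f(-z)$ be logarithmico-exponential for small $z>0$. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
    \item Equation \eqref{eq.main} has the unique continuation property in every connected open set $\Omega\subset\R^n$.
    \item Every solution of $U''+f(U)=0$ with $U(0)=U'(0)=0$ vanishes identically.
    \item For both signs and every $\delta>0$, with the convention $1/0=\infty$,
    \[
        \int_0^\delta\frac{\dx z}{\sqrt{F^-(\pm z)}}=\infty.
    \]
\end{enumerate}
\end{mainthm}

For nonlinearities of logarithmic size we also recover the structure of the nodal set known in the linear case.

\begin{mainthm}\label{thm.III}
Let $N=1$, let Assumption \ref{ass.B} hold, and suppose that $|f(z)|\le C_0|z|\ell^Q$ for some $Q$ and all $0<|z|<z_0$. Let $u\not\equiv0$ be a solution of \eqref{eq.sys}.
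\begin{enumerate}[label=\textup{(\roman*)}]
    \item For each zero $x^0$ of $u$ there is a nonzero homogeneous harmonic polynomial $\cP$, of some degree $d\ge1$, such that $u(x)=\cP(x-x^0)+O(|x-x^0|^{d+1})$.
    \item The set $\{u=|\nabla u|=0\}$ is contained in countably many Lipschitz graphs of dimension $n-2$.
    \item The set $\{u=0\}$ has locally finite $\cH^{n-1}$-measure.
\end{enumerate}
\end{mainthm}

\begin{remark}[Scope of the results]
The equivalence in Theorem \ref{thm.II} is false for general continuous $f$ (Example \ref{ex.wild}), so some regularity of $f$ is needed. For systems, the exponent $3/2$ in \eqref{eq.A2} cannot be raised (Example \ref{ex.32}).

Theorem \ref{thm.II} concerns vanishing on open sets. We obtain the strong property only under Assumption \ref{ass.B}, which leaves out, for instance, the intermediate source $f(z)=z\exp\sqrt\ell$. Unlike \cite{SW18,Rul18}, we do not treat variable principal coefficients.
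\end{remark}

The tool behind these theorems is the following monotonicity formula. Fix $x^0\in\Omega$ and $R\in(0,1]$ such that
\begin{equation}\label{eq.ball}
    \overline{B_R(x^0)}\subset\Omega,\qquad |u|<z_0\ \text{ on }\overline{B_R(x^0)}.
\end{equation}
For $t\ge0$ and $\vartheta$ in the unit sphere $\Sp$, set $r=Re^{-t}$ and $U(t,\vartheta)=u(x^0+r\vartheta)$. Given a weight $\phi\in C^{1,1}_{\rm loc}([0,\infty))$, put $\gamma=\phi'$ and $w=e^\phi U$, and define
\begin{equation}\label{eq.Psi}
    \Psi(t):=\int_\Sp\Bigl(|w_t|^2-|\nabla_\Sp w|^2+\gamma(\gamma+n-2)|w|^2+2r^2e^{2\phi}F(U)\Bigr)\dx{\cH^{n-1}}.
\end{equation}

\begin{proposition}[Modified Weiss-type monotonicity formula]\label{prop.W}
Let $u$ be a solution of \eqref{eq.sys}, and suppose that Assumption \ref{ass.A} and \eqref{eq.ball} hold. There are positive constants $\Lambda,C_*,\tau_*$ with the following property. For every $\tau\ge\tau_*$ there is a weight $\phi$ with $\phi(0)=\tau$, $\gamma\ge\Lambda\tau$, $\gamma'>0$, and $\gamma\gamma'\ge1$ on $(0,1)$, such that
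\begin{equation}\label{eq.mono}
    \frac{\mathrm d}{\mathrm dt}\bigl(\Psi(t)-C_*r^2\bigr)\ge\frac12\gamma\gamma'\int_\Sp|w|^2\dx{\cH^{n-1}}\qquad\text{for a.e.\ }t>0.
\end{equation}
Under Assumption \ref{ass.B}, the weight can be chosen so that $\gamma$ is bounded.
\end{proposition}

\begin{remark}[Comparison with the formula of Du and Yang]
The correction used in \cite{DY26} amounts to replacing the homogeneity $3/2$ in the boundary term of the Weiss functional by $3/2-r^\beta$. This number increases as $r$ decreases. Its derivative produces a positive multiple of $\int_{\partial B_r}u^2$, which absorbs a defect satisfying $|\cD(z)|\le Cz^2$. In \eqref{eq.mono} the homogeneity is $\gamma$, and the corresponding gain is $\gamma\gamma'$.

In our setting $\cD(z)/|z|^2$ is unbounded, and its size depends on how small $u$ is. A fixed correction no longer suffices. We determine it instead from the differential equation
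\[
    \gamma=\phi'=\Lambda\phi+Br^\beta\phi\,\kappa(\phi).
\]
The first term handles sources and the second handles absorption. The integral condition in \eqref{eq.gauge} is what keeps $\phi$ finite.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec.not} fixes the notation and the class of solutions. Proposition \ref{prop.W} is proved in Section \ref{sec.W}. Section \ref{sec.UC} derives Theorems \ref{thm.I} and \ref{thm.II} and gives the two counterexamples. Section \ref{sec.nodal} is devoted to Theorem \ref{thm.III}.

\subsection{Related works and historical notes}

For linear equations, the approach to unique continuation through monotonicity formulas is due to Garofalo and Lin \cite{GL86}. The structure of the zero set was described by Caffarelli and Friedman \cite{CF85}, Hardt and Simon \cite{HS89} and Han \cite{Han94}. Once finite order of vanishing is known, our proof of Theorem \ref{thm.III} follows their methods, together with a three-ball argument of the kind used by Simon \cite{Sim83}. The limits of Carleman estimates for large potentials were shown by Meshkov \cite{Mes92}; see also \cite{BK05}. Better linear estimates hold for real-valued solutions in the plane \cite{LMNN}.

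For non-Lipschitz absorption, the theory of nonnegative solutions is presented in \cite{PS07}. For sign-changing solutions the closest works are \cite{SW18,Rul18,ST18}, which exploit the inequality $\cD\ge cF>0$. R\"uland keeps the nonlinearity inside the Carleman estimate instead of treating it as an error, and Soave and Terracini use a family of Weiss functionals with constant homogeneities. We have found no earlier unique continuation theorem for sign-changing solutions that reaches the threshold \eqref{eq.V}.

The functional \eqref{eq.Psi} involves only integrals over spheres. In this respect it is closer to the functionals of Kato \cite{Kat59} than to the original one of Weiss \cite{Wei98}. The idea of a homogeneity that moves with the radius in order to absorb $\cD$ is taken from \cite{DY26}, which builds on the work of V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW12}.

\section{Notations and notions of solutions}\label{sec.not}

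We write $a^\pm=\max\{\pm a,0\}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and the norm of $L^2(\Sp;\R^N)$, and integrals over $\Sp$ are taken with respect to $\cH^{n-1}$.

\begin{definition}[Solutions]\label{def.sol}
Let $g\in L^\infty_{\rm loc}(\Omega;\R^N)$. A \emph{solution} of \eqref{eq.sys} is a map $u\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}(\Omega;\R^N)$ that satisfies the equation in the sense of distributions. It \emph{vanishes to infinite order} at $x^0$ if $\int_{B_r(x^0)}|u|^2\dx x=O(r^K)$ as $r\to0$, for every $K$.
\end{definition}

Since $\Delta u$ is locally bounded, a solution belongs to $W^{2,q}_{\rm loc}$ for all $q<\infty$, and hence to $C^{1,1/2}_{\rm loc}$. The function $F(u)$ is locally Lipschitz, and $\partial_iF(u)=f(u)\cdot\partial_iu$ a.e. On $\{u\ne0\}$ this is the usual chain rule, and on $\{u=0\}$ both sides vanish a.e.

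If $u$ vanishes to infinite order at $x^0$, then
\begin{equation}\label{eq.flat}
    \sup_{B_r(x^0)}\bigl(|u|+|\nabla u|\bigr)=O(r^K)\qquad\text{for every }K.
\end{equation}
To see this, apply to $v=u(x^0+r\,\cdot)$ the interpolation inequality
\[
    \|v\|_{C^1(B_1)}\le C\|v\|_{L^2(B_1)}^{\varepsilon}\|v\|_{C^{1,1/2}(B_1)}^{1-\varepsilon},\qquad\varepsilon=\varepsilon(n)>0.
\]

Finally, \eqref{eq.gauge} implies that for all $\ell\ge1$ and $\varepsilon>0$,
\begin{equation}\label{eq.slow}
    \kappa(2\ell)\le C\kappa(\ell),\qquad \kappa(\ell)\le C_\varepsilon\ell^\varepsilon.
\end{equation}

\section{The modified Weiss-type monotonicity formula}\label{sec.W}

Throughout this section $u$ is a solution of \eqref{eq.sys}, and Assumption \ref{ass.A} and \eqref{eq.ball} hold. Constants denoted by $C$ do not depend on $t$ or $\tau$. We first differentiate $\Psi$ for a general weight.

\begin{lemma}\label{lem.id}
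Suppose that $\gamma>0$ and $0\le\gamma'\le\gamma^2$. Then $\Psi$ is locally absolutely continuous, and for a.e.\ $t>0$,
\begin{equation}\label{eq.dPsi}
    \Psi'(t)\ge e^{2\phi}\int_\Sp\Bigl(\gamma\gamma'|U|^2-\cR(t,U)\Bigr),
\end{equation}
where $\cR(t,0):=0$ and, for $0<|z|<z_0$,
\begin{equation}\label{eq.R}
    \cR(t,z):=2r^2\bigl(2F(z)-\gamma\cD(z)\bigr)+C_0^2\,\frac{r^4}{\gamma}\,|z|^2\ell^3\kappa(\ell)^4.
\end{equation}
\end{lemma}

\begin{proof}
Since $r^2\Delta=\partial_t^2-(n-2)\partial_t+\Delta_\Sp$, the function $w=e^\phi U$ satisfies
\begin{equation}\label{eq.w}
    w_{tt}+\Delta_\Sp w+\gamma(\gamma+n-2)w+r^2e^\phi f(U)=(2\gamma+n-2)w_t+\gamma'w-r^2e^\phi g.
\end{equation}
From $(r^2)'=-2r^2$ and $U_t=e^{-\phi}w_t-\gamma U$ we get
\[
    \partial_t\bigl(2r^2e^{2\phi}F(U)\bigr)=2r^2e^\phi f(U)\cdot w_t+2r^2e^{2\phi}\bigl(\gamma\cD(U)-2F(U)\bigr).
\]
On bounded parts of the cylinder, $w$ is of class $C^1\cap W^{2,2}$. Hence $\Psi$ is locally absolutely continuous, and we may integrate by parts on $\Sp$ for a.e.\ $t$. Pairing \eqref{eq.w} with $2w_t$ gives
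\[
\begin{aligned}
    \Psi'={}&(2\gamma+n-2)\bigl(2\|w_t\|^2+\gamma'\|w\|^2\bigr)+2\gamma'\langle w,w_t\rangle-2r^2e^\phi\langle g,w_t\rangle\\
    &+2r^2e^{2\phi}\int_\Sp\bigl(\gamma\cD(U)-2F(U)\bigr).
\end{aligned}
\]
By Young's inequality and $\gamma'\le\gamma^2$,
\[
    2\gamma'|\langle w,w_t\rangle|\le\gamma\|w_t\|^2+\gamma\gamma'\|w\|^2,\qquad
    2r^2e^\phi|\langle g,w_t\rangle|\le\gamma\|w_t\|^2+\frac{r^4e^{2\phi}}{\gamma}\|g\|^2.
\]
Inequality \eqref{eq.dPsi} now follows from $n\ge2$ and \eqref{eq.A2}.
\end{proof}

We next fix the parameters of the weight. If only Assumption \ref{ass.A} is made, let $\theta=1$. Under Assumption \ref{ass.B}, choose $\theta\in(0,1]$ with $(1+\theta)(P-2)<\alpha$. In both cases put
\[
    \Lambda:=\frac{2(1+\theta)}{\alpha},\qquad\beta:=\min\{1,\Lambda\}.
\]
Under Assumption \ref{ass.B} we then have
\begin{equation}\label{eq.LP}
    \Lambda(P-2)<2.
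\end{equation}
Write $\eta(\ell)=\ell\kappa'(\ell)/\kappa(\ell)$. Choose $\tau_*\ge2$ so large that
\begin{equation}\label{eq.tau}
    \eta(\ell)\le\frac{\beta}{2(\Lambda+1)}\quad\text{for }\ell\ge\tau_*,\qquad \Lambda\tau_*\ge1,\qquad \tfrac34\Lambda^3\tau_*^2\ge1.
\end{equation}
Under Assumption \ref{ass.B} we require in addition that $\Lambda\tau_*\ge2/c_0$.

\begin{lemma}[The weight]\label{lem.weight}
Let $B\ge1$ and $\tau\ge\tau_*$. The problem
\begin{equation}\label{eq.ode}
    \phi'=(\Lambda+b)\phi,\qquad b:=Br^\beta\kappa(\phi),\qquad\phi(0)=\tau,
\end{equation}
has a solution on $[0,\infty)$. The function $\gamma=\phi'$ satisfies
\begin{equation}\label{eq.wprop}
    \Lambda\phi\le\gamma\le CB\phi^2,\qquad r\phi\,\kappa(\phi)\le\frac\gamma B,\qquad \frac{3\gamma^2}{4\phi}\le\gamma'\le\gamma^2.
\end{equation}
Moreover, for fixed $\tau$, we have $b(t)\to0$ as $t\to\infty$, and $e^{-\Lambda t}\phi(t)$ is bounded.
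\end{lemma}

\begin{proof}
As long as the solution exists, $\phi\ge\tau e^{\Lambda t}$ and
\begin{equation}\label{eq.osg}
    \frac{\mathrm d}{\mathrm dt}\int_\tau^{\phi(t)}\frac{\dx\ell}{\ell\kappa(\ell)}=\frac{\Lambda+b}{\kappa(\phi)}\le\Lambda+B.
\end{equation}
By \eqref{eq.gauge} the solution is global. The first two statements in \eqref{eq.wprop} follow from $r\le r^\beta\le1$ and \eqref{eq.slow}. Next,
\[
    b'=b\bigl(-\beta+\eta(\phi)(\Lambda+b)\bigr),\qquad \gamma'=\bigl((\Lambda+b)^2+b'\bigr)\phi.
\]
Since $\beta b\le\Lambda b\le\frac14(\Lambda+b)^2$ and $0\le\eta(\phi)\le1$, we get $\frac34\gamma^2/\phi\le\gamma'\le2\gamma^2/\phi\le\gamma^2$.

Suppose that $b>1$ on $[0,\infty)$. Then the derivative in \eqref{eq.osg} is at most $(\Lambda+1)Br^\beta$, which is integrable in $t$. By \eqref{eq.gauge}, $\phi$ would be bounded, contrary to $\phi\ge\tau e^{\Lambda t}$. Thus $b\le1$ at some time. By \eqref{eq.tau} we have $b'\le-\beta b/2$ whenever $b\le1$, so $b$ decays exponentially from that time on. As $(\log\phi)'=\Lambda+b$, the last assertion follows.
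\end{proof}

Under Assumption \ref{ass.B} the remainder satisfies a second estimate, which does not require $\gamma\ge\Lambda\phi$. Let $\gamma\ge2/c_0$. If the first inequality in \eqref{eq.B} fails, then $F(z)>0$ and the second one gives $2F-\gamma\cD\le0$. If the first one holds, we combine it with \eqref{eq.A1}. Since $P>2$, we have $\ell^2\kappa(\ell)^2\le C\ell^P$, and in both cases
\begin{equation}\label{eq.RB}
    \cR(t,z)\le C|z|^2\Bigl(r^2\ell^P+r^2\gamma\ell^{P-1}+\frac{r^4}{\gamma}\ell^{2P-1}\Bigr).
\end{equation}

The key step is to compare $\cR$ with the gain $\gamma\gamma'|z|^2$. We do this separately for $|z|$ above and below $e^{-(1+\theta)\phi}$.

\begin{lemma}[Absorption of the remainder]\label{lem.abs}
There is $B\ge1$ such that, for all $\tau\ge\tau_*$, the weight \eqref{eq.ode} satisfies
\begin{equation}\label{eq.adm}
    \cR(t,z)\le\tfrac12\gamma\gamma'|z|^2+Cr^2e^{-2\phi}\qquad\text{for a.e.\ }t>0\text{ and all }|z|<z_0.
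\end{equation}
Under Assumption \ref{ass.B}, the weight can be changed on a half-line $[t_1,\infty)$ with $t_1\ge1$ so that $\gamma$ is bounded, $0<\gamma'\le\gamma^2$, and \eqref{eq.adm} still holds.
\end{lemma}

\begin{proof}
\emph{Step 1: the range $\ell\le(1+\theta)\phi$.} Here $\alpha\gamma\ge\alpha\Lambda\phi\ge2\ell$. Hence \eqref{eq.A1} gives
\[
    2F(z)-\gamma\cD(z)\le\Bigl(2-\frac{\alpha\gamma}{\ell}\Bigr)F^+(z)+C_0\gamma|z|^2\ell\kappa(\ell)^2\le C_0\gamma|z|^2\ell\kappa(\ell)^2.
\]
We use $\ell\le2\phi$, \eqref{eq.slow} and \eqref{eq.wprop}. With a constant $C_1$ depending only on $C_0$ and $\kappa$, they give
\[
    \cR(t,z)\le C_1|z|^2\Bigl(r^2\gamma\phi\,\kappa(\phi)^2+\frac{r^4\phi^3\kappa(\phi)^4}{\gamma}\Bigr)
    \le C_1\bigl(B^{-2}+B^{-4}\bigr)\frac{\gamma^3}{\phi}|z|^2.
\]
Fix $B$ with $C_1(B^{-2}+B^{-4})\le3/8$. Since $\gamma\gamma'\ge\frac34\gamma^3/\phi$, we obtain $\cR\le\frac12\gamma\gamma'|z|^2$.

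\emph{Step 2: the range $\ell>(1+\theta)\phi$.} In this step we use only the lower bound $\gamma\ge\Lambda\tau_*$ and the upper bound $\gamma\le C\phi^2\le C\ell^2$. If only Assumption \ref{ass.A} is made, then $\theta=1$. By \eqref{eq.A1}, \eqref{eq.slow} and $|F(z)|\le C|z|$,
\[
    \cR(t,z)\le Cr^2\bigl(|z|+|z|^2\ell^7\bigr)\le Cr^2e^{-\ell}\le Cr^2e^{-2\phi}.
\]
Under Assumption \ref{ass.B}, estimate \eqref{eq.RB} gives instead
\[
    \cR(t,z)\le Cr^2e^{-2\ell}\ell^{2P}\le Cr^2e^{-2\ell/(1+\theta)}\le Cr^2e^{-2\phi}.
\]
This proves \eqref{eq.adm} for the weight \eqref{eq.ode}.

\emph{Step 3: making the homogeneity bounded.} Let Assumption \ref{ass.B} hold, and let $\varepsilon\in(0,1)$ be a constant to be fixed. By Lemma \ref{lem.weight} and \eqref{eq.LP}, both $b$ and $r^2\phi^{P-2}$ tend to $0$ as $t\to\infty$. Choose $t_1\ge1$, depending on $\tau$, such that
\[
    b(t_1)\le\Lambda,\qquad r_1^2\phi_1^{P-2}\le\varepsilon,
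\]
where $r_1,\phi_1,\gamma_1$ denote the values at $t_1$. For $t=t_1+\sigma$ with $\sigma\ge0$, redefine the weight by
\[
    \gamma(t):=\gamma_1(2-e^{-\sigma}),\qquad \phi(t):=\phi_1+\int_{t_1}^t\gamma(s)\dx s.
\]
The new weight is of class $C^{1,1}_{\rm loc}$, and for $\sigma>0$,
\[
    0<\gamma'=\gamma_1e^{-\sigma}\le\gamma^2,\qquad \Lambda\phi_1\le\gamma\le4\Lambda\phi_1,\qquad \phi_1\le\phi\le(1+4\Lambda\sigma)\phi_1.
\]
In particular, Step 2 still applies. If $\ell\le(1+\theta)\phi$, then \eqref{eq.RB} and $r=r_1e^{-\sigma}$ give
\[
    \cR(t,z)\le C(\varepsilon+\varepsilon^2)\,\phi_1^2(1+\sigma)^{2P}e^{-2\sigma}|z|^2\le C\varepsilon\,\phi_1^2e^{-\sigma}|z|^2,
\]
with $C$ independent of $\varepsilon$ and $\tau$. On the other hand, $\gamma\gamma'\ge\Lambda^2\phi_1^2e^{-\sigma}$. A small enough $\varepsilon$ therefore yields \eqref{eq.adm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.W}]
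Take the weight from Lemma \ref{lem.abs}. It satisfies $\phi(0)=\tau$, $\gamma'>0$ and $\gamma\ge\Lambda\tau$. On $(0,1)$, \eqref{eq.wprop} and \eqref{eq.tau} give $\gamma\gamma'\ge\frac34\Lambda^3\tau^2\ge1$. Inserting \eqref{eq.adm} into \eqref{eq.dPsi}, we find
\[
    \Psi'\ge\tfrac12\gamma\gamma'\|w\|^2-2C_*r^2,
\]
with $C_*$ independent of $\tau$. Since $(r^2)'=-2r^2$, this is \eqref{eq.mono}.
\end{proof}

\section{Unique continuation and its sharpness}\label{sec.UC}

\begin{proof}[Proof of Theorem \ref{thm.I}]
Let $x^0$ and $R$ satisfy \eqref{eq.ball}. In case (i), suppose that $u$ vanishes near $x^0$. In case (ii), suppose that $u$ vanishes to infinite order at $x^0$. We claim that $u=0$ in $B_R(x^0)$.

Fix $\tau\ge\tau_*$ and take the weight of Proposition \ref{prop.W}. Then $\Psi(t)\to0$ as $t\to\infty$. This is clear in case (i). In case (ii), $\gamma$ is bounded, so $e^{2\phi}$ grows at most like a negative power of $r$. The limit then follows from \eqref{eq.flat} and $|F(u)|\le C|u|$.

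At the other end, dropping the nonnegative terms in \eqref{eq.Psi} gives $-\Psi(0)\le Ce^{2\tau}$, with $C$ independent of $\tau$. Integrating \eqref{eq.mono} over $(0,\infty)$, we obtain
\[
    \frac12\int_0^1e^{2\phi}\|U\|^2\dx t\le-\Psi(0)+C_*\le Ce^{2\tau}.
\]
Since $\phi(t)\ge\tau+\Lambda\tau t$, for each $\delta\in(0,1)$ we have
\[
    \int_\delta^1\|U\|^2\dx t\le Ce^{-2\Lambda\delta\tau}.
\]
Letting $\tau\to\infty$ and then $\delta\to0$ shows that $u=0$ for $R/e<|x-x^0|<R$. The same argument applies to every smaller radius, and the claim follows.

In both cases, therefore, the interior $\Omega_0$ of $\{u=0\}$ is nonempty. Suppose that $x^1\in\Omega\cap\partial\Omega_0$. Then $u(x^1)=0$, so there is $R\le1$ with $\overline{B_{2R}(x^1)}\subset\Omega$ and $|u|<z_0$ on this ball. Applying the claim at a point $x^0\in\Omega_0\cap B_R(x^1)$ gives $x^1\in\Omega_0$, a contradiction. As $\Omega$ is connected, $\Omega_0=\Omega$.
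\end{proof}

For Theorem \ref{thm.II} we recall that a \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. Each of its elements has eventually constant sign, is eventually monotone, and has a limit in $[-\infty,\infty]$. The logarithmico-exponential germs form a Hardy field \cite{Har10}. Adjoining to a Hardy field a primitive of one of its elements produces another Hardy field \cite{Ros83}.

\begin{proof}[Proof of Theorem \ref{thm.II}]
(a)$\Rightarrow$(b). Let $U\not\equiv0$ solve the ordinary differential equation with $U(0)=U'(0)=0$. After a reflection, $U$ is nontrivial to the right of $0$. Set $u(x)=U(x_1)$ for $x_1>0$ and $u(x)=0$ for $x_1\le0$. This is a solution of \eqref{eq.main} that contradicts (a).

(b)$\Rightarrow$(c). Suppose that the integral converges, say for the sign $+$. Then $F<0$ on some interval $(0,\delta)$. The relation
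\[
    \int_0^{U(s)}\frac{\dx z}{\sqrt{-2F(z)}}=s
\]
defines, for small $s\ge0$, a nontrivial solution with $U(0)=U'(0)=0$. We extend it by zero for $s<0$.

(c)$\Rightarrow$(a). By Theorem \ref{thm.I} it suffices to verify \eqref{eq.A1}, and we do so with $\alpha=2$. Put $a_\pm(\ell)=2e^{2\ell}F(\pm e^{-\ell})$. The germs $\ell,a_+,a_-$ lie in a common Hardy field. For $z=\pm e^{-\ell}$ we have $F(z)=\frac12z^2a_\pm(\ell)$ and $\cD(z)=\frac12z^2a_\pm'(\ell)$. We thus need a gauge $\kappa$ such that, for $a=a_\pm$ and all large $\ell$,
\begin{equation}\label{eq.a}
    a'\ge\frac{2a^+}{\ell}-C\ell\kappa(\ell)^2.
\end{equation}
There are three cases.
\begin{enumerate}[label=(\arabic*)]
    \item \emph{The limit of $a/\ell^2$ is finite.} The limit of $a'/\ell$ exists, and by l'H\^opital's rule it is finite too. So \eqref{eq.a} holds with any gauge.
    \item \emph{We have $a/\ell^2\to+\infty$.} Then $a/\ell^2$ is eventually increasing, that is, $a'\ge2a/\ell$. Again \eqref{eq.a} holds with any gauge.
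    \item \emph{We have $a/\ell^2\to-\infty$.} For large $\ell$ put $\kappa(\ell)=\sqrt{-a(\ell)}/\ell$. This function eventually increases to infinity. The substitution $z=e^{-\ell}$ turns (c) into $\int^\infty(\ell\kappa)^{-1}\dx\ell=\infty$. The quotient
    \[
        \frac{\ell\kappa'}{\kappa}=\frac{\ell a'}{2a}-1
    \]
    has a limit in $[0,\infty]$. A positive limit would make the last integral converge, so the limit is $0$. After a change on a bounded interval, $\kappa$ is therefore a gauge. Moreover $a'\sim2a/\ell=-2\ell\kappa^2$, which gives \eqref{eq.a}.
\end{enumerate}
If both $a_+$ and $a_-$ fall under case (3), then $a_+-a_-$ has eventually constant sign, and we use the eventually larger of the two gauges.
\end{proof}

The next example shows that the range $3/2<p\le2$ in Example \ref{ex.model} cannot be obtained from a general theorem on differential inequalities for systems. The device of switching between Fourier modes goes back to Pli\'s \cite{Pli63} and Meshkov \cite{Mes92}.

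\begin{example}\label{ex.32}
Let $m>0$, and put $\xi=x_1^{-m}$ for $0<x_1<1$. Choose $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ on $[-\frac12,\frac12]$. Let $\mathbf e_j\in\mathbb C^2=\R^4$ equal $(1,0)$ for odd $j$ and $(0,1)$ for even $j$. Define
\[
    u(x)=e^{-\xi^2}\sum_{j\ge1}\chi(\xi-j)\,e^{ik_jx_2}\,\mathbf e_j,\qquad k_j=2m\,j^{2+1/m},
\]
and set $u=0$ for $x_1\le0$. Then $u$ is smooth in $\{x_1<1\}$. At most two terms of the sum are nonzero at any point, and they are orthogonal. Hence $|u|$ is comparable to $e^{-\xi^2}$.

Let $L=\xi^2$, and let primes denote derivatives in $x_1$. Then $|\xi'|=m\xi^{1+1/m}$ and $|L'|=2m\xi^{2+1/m}$. Where $|\xi-j|<1$, it follows that
\[
    \bigl|(L')^2-k_j^2\bigr|+|L''|+|L'\xi'|+|\xi'|^2+|\xi''|\le C\xi^{3+2/m}.
\]
Consequently $|\Delta u|\le C|u|\,\ell(u)^{3/2+1/m}$ wherever $|u|$ is small, although $u$ vanishes on a half-space. Since $m$ is arbitrary, Theorem \ref{thm.I} fails for $N=4$ if the exponent $3/2$ in \eqref{eq.A2} is increased.
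\end{example}

\begin{example}\label{ex.wild}
Let
\[
    Y(\rho)=\int_\rho^1e^{-1/(1-s)}\sin^2\frac1{1-s}\dx s\quad\text{for }\tfrac12\le\rho<1,\qquad Y(\rho)=0\quad\text{for }\rho\ge1.
\]
This function is smooth, and strictly decreasing on $[\frac12,1]$. So there is a continuous $f$, vanishing on $(-\infty,0]$, with $f(Y)=-Y''-\frac{n-1}{\rho}Y'$. The function $u(x)=Y(|x|)$ solves \eqref{eq.main} in $\{|x|>\frac12\}$ and violates unique continuation. On the other hand,
\[
    \tfrac12Y'(\rho)^2+F(Y(\rho))=\int_\rho^1\frac{n-1}{s}Y'(s)^2\dx s>0\qquad\text{for }\rho<1.
\]
Evaluating at the zeros of $Y'$ shows that $F>0$ at a sequence of positive levels tending to $0$. Thus statement (c) of Theorem \ref{thm.II} holds. So does (b), because a solution with zero Cauchy data satisfies $(U')^2+2F(U)=0$ and cannot reach these levels.
\end{example}

\section{Blow-ups and nodal sets}\label{sec.nodal}

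In this section $u$ is as in Theorem \ref{thm.III}. We may assume $Q\ge2$, so that \eqref{eq.A2} and \eqref{eq.slow} give
\begin{equation}\label{eq.ineq}
    |\Delta u|\le C|u|\,\ell(u)^Q\qquad\text{a.e.\ in }\{|u|<z_0\}.
\end{equation}
Let $\cK$ be a compact subset of the open set $\{|u|<z_0\}$. Put
\[
    h_v(x,r):=\Bigl(r^{-n}\int_{B_r(x)}v^2\dx y\Bigr)^{1/2},\qquad h:=h_u.
\]

\begin{lemma}\label{lem.comp}
Let $K>0$, $x_j\in\cK$ and $r_j\to0$, and suppose that $h(x_j,r_j)\ge r_j^K$. Then a subsequence of $v_j:=u(x_j+r_j\,\cdot)/h(x_j,r_j)$ converges to a harmonic function, weakly in $L^2(B_1)$ and in $C^1_{\rm loc}(B_1)$.
\end{lemma}

\begin{proof}
We have $\|v_j\|_{L^2(B_1)}=1$ and $\ell(u(x_j+r_j\,\cdot))\le K\log(1/r_j)+\log^+(1/|v_j|)$. Hence \eqref{eq.ineq} gives
\[
    |\Delta v_j|\le Cr_j^2\bigl(\log(1/r_j)\bigr)^Q\bigl(1+|v_j|\bigr)\qquad\text{in }B_1.
\]
The coefficient tends to zero, and the assertion follows from interior $W^{2,q}$ estimates.
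\end{proof}

\begin{lemma}[Propagation of doubling]\label{lem.doub}
Let $\mu\in\{\frac12,\frac32,\frac52,\dots\}$ and $K\ge\mu$. There is $r_*>0$ with the following property. If $x\in\cK$, $r\le r_*$, and
\begin{equation}\label{eq.start}
    h(x,r)\ge r^K,\qquad h(x,r/2)\ge2^{-\mu}h(x,r),
\end{equation}
then \eqref{eq.start} holds with $2^{-i}r$ in place of $r$, for every integer $i\ge0$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $i=1$. The first inequality is inherited because $K\ge\mu$. Suppose that the second one fails along sequences $x_j\in\cK$ and $r_j\to0$. Lemma \ref{lem.comp} then gives a harmonic function $v\in L^2(B_1)$ such that
\[
    h_v(0,1)\le1\le2^\mu h_v(0,\tfrac12),\qquad 2^\mu h_v(0,\tfrac14)\le h_v(0,\tfrac12).
\]
Expanding $v$ in homogeneous harmonic polynomials, we have $h_v(0,s)^2=\sum_{k\ge0}c_ks^{2k}$ with $c_k\ge0$. Thus
\[
    0\ge4^{-\mu}h_v(0,1)^2+4^\mu h_v(0,\tfrac14)^2-2h_v(0,\tfrac12)^2=\sum_{k\ge0}c_k4^{-k}\bigl(2^{k-\mu}-2^{\mu-k}\bigr)^2.
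\]
As $\mu$ is not an integer, $v\equiv0$. This contradicts $h_v(0,\frac12)\ge2^{-\mu}$.
\end{proof}

We also use the following lemma of Caffarelli and Friedman \cite{CF79,CF85}. \emph{If $|\Delta v|\le C|x|^a$ near the origin, where $a>0$ is not an integer, then $v$ differs from a harmonic polynomial by $O(|x|^{a+2})$.}

\begin{proof}[Proof of Theorem \ref{thm.III}]
Let $u(x^0)=0$, and take for $\cK$ a small closed ball centered at $x^0$.

(i) Let $\bar a$ be the supremum of all $a$ such that $u(x)=O(|x-x^0|^a)$. Then $\bar a\ge1$, and $\bar a<\infty$ by Theorem \ref{thm.I}. Choose a non-integer $a\in(\bar a-1,\bar a)$. By \eqref{eq.ineq}, $\Delta u=O(|x-x^0|^a)$. So $u$ differs from a harmonic polynomial by $O(|x-x^0|^{a+2})$. Since $a+2>\bar a+1$, this polynomial is nonzero and its lowest homogeneous part $\cP$ at $x^0$ has degree $d=\bar a$. This proves (i).

(ii) Let $S_d$ be the set of zeros at which the degree in (i) equals $d$. Then $\{u=|\nabla u|=0\}=\bigcup_{d\ge2}S_d$. Fix $d\ge2$ and $x^0\in S_d$, and let $E=\{e\in\R^n:e\cdot\nabla\cP\equiv0\}$. A harmonic polynomial in one variable is affine, so $\dim E\le n-2$.

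Let $x_j\in S_d$ satisfy $0<\rho_j:=|x_j-x^0|\to0$ and $(x_j-x^0)/\rho_j\to e$. We claim that $e\in E$. Let $d'$ be the order of vanishing of $\cP$ at $e$, and suppose that $d'<d$. Put $\mu=d'+\frac12$, and choose $\delta>0$ with $h_\cP(e,\delta/2)>2^{-\mu}h_\cP(e,\delta)$. By (i),
\[
    \rho_j^{-d}h(x_j,s\rho_j)\to h_\cP(e,s)\qquad\text{for every }s>0.
\]
For large $j$, therefore, \eqref{eq.start} holds at $x_j$ with $r=\delta\rho_j$ and $K=d+1$. Lemma \ref{lem.doub} gives $h(x_j,2^{-i}r)\ge2^{-i\mu}h(x_j,r)$ for all $i$. This is impossible, because $x_j\in S_d$ and $\mu<d$. Hence $d'=d$. It follows that $\cP(e+\cdot)=\cP$, and so $e\in E$.

By the claim, for each $x^0\in S_d$ there are a radius $\rho>0$ and an $(n-2)$-dimensional subspace $E'$, taken from a fixed countable dense family, such that
\[
    \operatorname{dist}(x-x^0,E')\le\tfrac12|x-x^0|\qquad\text{for all }x\in S_d\cap B_\rho(x^0).
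\]
We may take $\rho$ rational. Split $S_d$ into countably many pieces, each with a common pair $(\rho,E')$ and with diameter less than $\rho$. Each piece lies on a Lipschitz graph over $E'$. This proves (ii).

(iii) Let $d$ be the degree at $x^0$, and put $\mu=d+\frac12$ and $K=d+1$. By (i), the inequalities \eqref{eq.start} hold strictly at $x^0$ for some radius below $r_*$. By continuity they hold, with the same radius, at all points of a closed ball $\overline{B_\rho(x^0)}\subset\cK$. We apply Lemma \ref{lem.doub} and use that $r^{n/2}h(x,r)$ is nondecreasing in $r$. This gives
\begin{equation}\label{eq.unif}
    h(x,r)\ge r^{K+1},\qquad h(x,4r)\le Ch(x,r),
\end{equation}
for all $x\in\overline{B_\rho(x^0)}$ and all $r$ below a fixed radius.

We claim that there are $r_2,C_2>0$ with the following property. For $x\in\overline{B_\rho(x^0)}$ and $r\le r_2$ there are finitely many balls $B_{s_i}(y_i)$, with $y_i\in\overline{B_r(x)}$ and $s_i\le r/2$, such that
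\begin{equation}\label{eq.cover}
    \sum_is_i^{n-1}\le\tfrac12r^{n-1},\qquad
    \cH^{n-1}\Bigl(\{u=0\}\cap\overline{B_r(x)}\setminus\bigcup_iB_{s_i}(y_i)\Bigr)\le C_2r^{n-1}.
\end{equation}
Otherwise there are $x_j$ and $r_j\to0$ for which this fails with $C_2=j$. By \eqref{eq.unif} and Lemma \ref{lem.comp}, a subsequence of $v_j=u(x_j+r_j\,\cdot)/h(x_j,4r_j)$ converges in $C^1(\overline{B_2})$ to a harmonic function $v\not\equiv0$.

The compact set $\{v=|\nabla v|=0\}\cap\overline{B_1}$ has zero $\cH^{n-1}$-measure. Cover it by finitely many open balls centered in it, with radii $\sigma_i\le\frac12$ and $\sum\sigma_i^{n-1}\le\frac12$. The remaining zeros of $v$ in $\overline{B_1}$ are covered by finitely many open cubes in $B_2$, in each of which one partial derivative of $v$ is bounded away from zero. For large $j$, the zeros of $v_j$ in $\overline{B_1}$ that lie outside the balls lie in these cubes. In each cube they form a graph of bounded slope. Their measure is therefore bounded independently of $j$, and this contradiction proves the claim.

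Now start from $\overline{B_r(x^0)}$ with $r=\min\{r_2,\rho/2\}$, and apply \eqref{eq.cover} repeatedly to the balls that it produces. All centers remain in $\overline{B_\rho(x^0)}$. In the $k$-th generation, the $(n-1)$-th powers of the radii add up to at most $2^{-k}r^{n-1}$. The points that belong to a ball of every generation thus form an $\cH^{n-1}$-null set. Summing over the generations, we obtain
\[
    \cH^{n-1}\bigl(\{u=0\}\cap B_r(x^0)\bigr)\le2C_2r^{n-1}.
\]
This proves (iii).
\end{proof}

\end{document}
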